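\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\benu}{\begin{enumerate}\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}}
\newcommand{\eenu}{\end{enumerate}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\oN}{\overline{\mathbb{N}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Homotopy equivalence of simple nuclear $C^*$-algebras]
{The complexity of homotopy equivalence of simple nuclear \boldmath{$C^*$}-algebras}
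\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that homotopy equivalence of simple separable nuclear
$C^*$-algebras is a complete analytic equivalence relation.
This holds already for unital simple AI algebras with a fixed ordered
$K_0$-group and a fixed trace simplex. Hence their classification up to
homotopy is strictly harder than the classification of all separable
$C^*$-algebras up to isomorphism.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

In this article, we determine how hard it is to classify simple separable
nuclear $C^*$-algebras up to homotopy equivalence.
Difficulty is measured by Borel reducibility.
For equivalence relations $E$ and $F$ on standard Borel spaces,
$E$ {\em reduces} to $F$ if there is a Borel map $f$ such that
$x\mathrel{E}y$ holds exactly when $f(x)\mathrel{F}f(y)$.
An analytic equivalence relation is {\em complete} if every analytic
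equivalence relation reduces to it.

For isomorphism, the answer is known.
In \cite{FTT}, Farah, Toms and T\"ornquist showed that unital simple
AI algebras, which had been classified by Elliott \cite{El2},
cannot be classified by countable structures.
On the other hand, isomorphism of arbitrary separable $C^*$-algebras reduces
to the orbit equivalence relation of a Polish group action \cite{EFPRTT}.
Sabok proved that this bound is attained by simple AI algebras \cite{S}.
Coarser relations can behave differently.
Every $K_\sigma$ equivalence relation reduces to bi-embeddability of
AF algebras \cite{FTT}, and outside operator algebras,
isomorphism of separable Banach spaces is complete \cite{FLR}.
The complexity of $KK$-equivalence is asked for in \cite[Question 3.29]{PST};
we do not treat that relation here.

These results do not locate homotopy equivalence.
On AF algebras it coincides with isomorphism by \cite{El1},
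which gives isomorphism of countable structures as a lower bound \cite{CG}.
The stronger lower bounds for isomorphism in \cite{FTT,S} come from
the trace simplex, which is not a homotopy invariant.
For simple nuclear $C^*$-algebras, we know of no earlier lower bound
for homotopy equivalence which goes beyond countable structures.

We show that homotopy equivalence is complete,
and that unital simple AI algebras suffice for this (Theorem \ref{Main}).
All the algebras that we use have the same ordered $K$-theory,
the same trace simplex and the same shape.
They differ only in the pairing between traces and $K_0$.
It follows that homotopy types, unlike isomorphism types,
have no Borel computable complete invariant whose values are orbits of a
Polish group action. In particular, the isomorphism class of another
separable $C^*$-algebra cannot serve as such an invariant
(Corollary \ref{NoOrbit}).

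The proof rests on the following observation.
Although a homotopy equivalence need not preserve the trace simplex,
it gives continuous affine maps in both directions over the state space of $K_0$.
For the algebras considered here, the existence of such maps is also sufficient.
The maps need not be inverse to each other,
and we show that their moduli of continuity can carry
the witnesses of an arbitrary analytic equivalence relation.
We use the existence and uniqueness theorems for $*$-homomorphisms
due to Robert \cite{Rob} and Lin \cite{Lin}.
Our inductive limits are explicit variants of those of Goodearl \cite{G},
Thomsen \cite{T} and Villadsen \cite{V}.
The metrics in Lemma \ref{Metric} are a version of the normal form
for analytic relations found by Louveau and Rosendal \cite{LR}.

Section \ref{SecAI} gives a criterion for homotopy equivalence.
In Section \ref{SecFam} we attach a simple AI algebra to a family of compact
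spaces, and in Section \ref{SecMain} we construct the families
which prove the main theorem.
Examples and consequences are collected in Section \ref{SecEx}.

\section{AI algebras and their homotopies}\label{SecAI}

We write $\N=\{0,1,2,\ldots\}$ and $I=[0,1]$.
For a compact metrizable space $X$, we denote by $P(X)$ the space of
probability measures on $X$ with the weak$^*$ topology.
For a unital $C^*$-algebra $A$, we denote by $T(A)$ the space of tracial states,
and by $\tau_*$ the state on $K_0(A)$ induced by $\tau\in T(A)$.
The UHF algebra with $K_0$-group $\Q$ is denoted by $\cQ$,
and the tracial state on any tensor power of $\cQ$ by $\tr$.
Throughout the paper we set
$$c_n=\frac{n}{n+1},\qquad \e_n=\frac{1}{(n+1)^2}\qquad (n\geq 1).$$
Thus $c_n=(1-\e_n)c_{n+1}$, $c_n\to 1$ and $\sum_n\e_n<\infty$.

\begin{definition}
Two $*$-homomorphisms are {\em homotopic} if they are joined by a path of
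$*$-homomorphisms which is continuous in the point-norm topology.
Two $C^*$-algebras $A,B$ are {\em homotopy equivalent}, written $A\simeq B$,
if there are $*$-homomorphisms $\varphi:A\to B$ and $\psi:B\to A$
such that $\psi\varphi$ and $\varphi\psi$ are homotopic to the identity maps.
\end{definition}

When $A$ and $B$ are unital, such $\varphi$ and $\psi$ are unital.
Indeed, a projection homotopic to $1$ equals $1$,
and so $\psi(1)\geq\psi\varphi(1)=1$. The same argument applies to $\varphi$.

\begin{definition}
An {\em AI algebra} is the limit of a sequence of algebras $C(I)\otimes F_n$
with $F_n$ finite dimensional.
We denote by $\cA$ the class of unital simple AI algebras $A$
with $A\cong A\otimes\cQ$.
\end{definition}

AI algebras are separable and nuclear.
The limit of a sequence of AI algebras is again an AI algebra,
because the building blocks are semiprojective (see \cite{Lo}).

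\begin{definition}
Let $A,D$ be unital $C^*$-algebras.
A {\em compatible pair} $(\kappa,\gamma)$ from $A$ to $D$ consists of
a positive homomorphism $\kappa:K_0(A)\to K_0(D)$ with $\kappa[1]=[1]$
and a continuous affine map $\gamma:T(D)\to T(A)$ such that
$\gamma(\tau)_*=\tau_*\circ\kappa$ for all $\tau\in T(D)$.
\end{definition}

A unital $*$-homomorphism $\varphi$ induces the compatible pair
$(K_0(\varphi),\,\tau\mapsto\tau\circ\varphi)$.
We quote two results about this correspondence.

\begin{theorem}[\cite{Rob,BT}]\label{Exist}
Let $A\in\cA$, and let $D$ be a unital simple separable nuclear $C^*$-algebra
with $T(D)\neq\emptyset$ and $D\cong D\otimes\cQ$.
Then every compatible pair from $A$ to $D$ is induced by
a unital $*$-homomorphism.
\end{theorem}

To be precise, \cite[Theorem 1.0.1]{Rob} lifts unit preserving morphisms
of Cuntz semigroups from a unital AI algebra to a unital algebra
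of stable rank one, and $D$ has stable rank one by \cite{Ro}.
A compatible pair defines such a morphism by the computation
of the Cuntz semigroup in \cite{BT}.
The statement is also a special case of the existence theorem in \cite{CGSTW}.

\begin{theorem}[\cite{Lin}]\label{Unique}
Let $A,B\in\cA$. Two unital $*$-homomorphisms $\varphi,\psi:A\to B$
which induce the same compatible pair are homotopic.
\end{theorem}

Lin's theorem concerns unital embeddings $\varphi,\psi$ between unital simple
separable nuclear $C^*$-algebras of tracial rank at most one,
where the domain satisfies the UCT.
It gives a continuous path of unitaries $(u_t)_{t\geq 0}$ with
$u_t^*\varphi(a)u_t\to\psi(a)$ for all $a$,
provided that $\varphi$ and $\psi$ agree in $KK$, on traces,
and on the unitary group modulo the closure of its commutator subgroup,
and that a rotation map defined on $K_1(A)$ vanishes.
Algebras in $\cA$ have tracial rank at most one, satisfy the UCT,
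and have trivial $K_1$-groups and connected unitary groups.
Hence $KK(A,B)=\operatorname{Hom}(K_0(A),K_0(B))$,
the map on unitaries modulo commutators is determined by the map on traces,
and the rotation map is zero.
Joining $u_0$ to $1$ then gives the homotopy in Theorem \ref{Unique}.

We will remove the assumption on traces from Theorem \ref{Unique}.
For this it is enough to have one simple algebra
on which a homotopy can move a trace.

\begin{lemma}\label{J}
There exist a unital simple separable nuclear $C^*$-algebra $J$,
positive contractions $a_n\in J$, projections $e_n\in J$,
and a continuous path $(\omega_t)_{t\in I}$ of unital $*$-homomorphisms
$J\to\cQ$ satisfying
\benu
\item $a_n-a_{n+1}\in e_nJe_n$, and $\sigma(e_n)=\e_n$ for all $\sigma\in T(J)$,
\item $\lim_{n}\tr(\omega_t(a_n))=t$ for all $t\in I$.
\eenu
\end{lemma}

\begin{proof}
Let $\rho$ be the uniform product measure on $S=\{0,1\}^\N$,
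and let $b:S\to I$ be the surjection given by binary expansion.
Choose projections $e_n\in\cQ$ with $\tr(e_n)=\e_n$ and unital embeddings
$\theta_n:C(S)\to e_n\cQ e_n$ with $\tr\circ\,\theta_n=\e_n\rho$.
Let $J$ be the limit of the algebras $C(I)\otimes\cQ^{\otimes n}$
under the maps
$$f\otimes d\mapsto f\otimes d\otimes(1-e_n)+1\otimes d\otimes\theta_n(f\circ b).$$
The image of a non-zero element vanishes at no point of $I$, and so is full.
Hence $J$ is simple.
Let $a_n\in J$ be the coordinate function of $I$ at the $n$-th stage,
and regard $e_n$ as the element $1\otimes 1\otimes e_n$ of the next stage.
Then (i) holds.

Let $S'=S\sqcup\{*\}$, and let $J'$ be the limit of the algebras
$C(S')\otimes\cQ^{\otimes n}$ under the maps
$$f\otimes d\mapsto f\otimes d\otimes(1-e_n)+1\otimes d\otimes\theta_n(f|_S).$$
This is a unital AF algebra.
Since $c_n=(1-\e_n)c_{n+1}$, the states $(c_n\delta_*+(1-c_n)\rho)\otimes\tr$
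are compatible and define $\sigma'\in T(J')$.
It takes rational values on $K_0(J')$.
By \cite{El1}, there is a unital $*$-homomorphism $\chi:J'\to\cQ$
with $K_0(\chi)=\sigma'_*$, and then $\tr\circ\,\chi=\sigma'$.

Extend $b$ to $b_t:S'\to I$ by $b_t(*)=t$.
The maps $f\otimes d\mapsto(f\circ b_t)\otimes d$
commute with the connecting maps.
They define a continuous path of unital $*$-homomorphisms $J\to J'$,
and we let $\omega_t$ be its composition with $\chi$.
We get $\tr(\omega_t(a_n))=c_nt+(1-c_n)/2$, which proves (ii).
\end{proof}

\begin{proposition}\label{Homotopic}
Let $A,B\in\cA$. Two unital $*$-homomorphisms $\varphi,\psi:A\to B$
with $K_0(\varphi)=K_0(\psi)$ are homotopic.
\end{proposition}

\begin{proof}
For $\tau\in T(B\otimes J)$, define $\gamma_n(\tau)\in T(A)$ by
$$\gamma_n(\tau)(a)=\tau\big(\varphi(a)\otimes(1-a_n)+\psi(a)\otimes a_n\big).$$
Lemma \ref{J} (i) gives $\|\gamma_n(\tau)-\gamma_{n+1}(\tau)\|\leq 2\e_n$.
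Hence $\gamma_n$ converges uniformly to a continuous affine map
$\gamma:T(B\otimes J)\to T(A)$.
Since $\tau(\,\cdot\otimes a_n)$ is a trace on $B$
and $K_0(\varphi)=K_0(\psi)$,
the pair $(K_0(\varphi\otimes 1_J),\gamma)$ is compatible.
By Theorem \ref{Exist}, it is induced by some $\Phi:A\to B\otimes J$.

Since $B\cong B\otimes\cQ$ and unital endomorphisms of $\cQ$ are
approximately inner, there is an isomorphism $\alpha:B\otimes\cQ\to B$
such that $b\mapsto\alpha(b\otimes 1)$ is approximately inner.
In particular, $\tau\circ\alpha=\tau\otimes\tr$ for $\tau\in T(B)$.
Consider the continuous path
$\Phi_t=\alpha\circ(\id_B\otimes\,\omega_t)\circ\Phi:A\to B$.
We have $K_0(\Phi_t)=K_0(\varphi)$, and Lemma \ref{J} (ii) gives
$$\tau\circ\Phi_t=\gamma\big(\tau\otimes(\tr\circ\,\omega_t)\big)
=(1-t)\,\tau\circ\varphi+t\,\tau\circ\psi$$
for $\tau\in T(B)$.
By Theorem \ref{Unique}, $\Phi_0$ is homotopic to $\varphi$
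and $\Phi_1$ is homotopic to $\psi$.
\end{proof}

\begin{corollary}\label{Criterion}
For $A,B\in\cA$, we have $A\simeq B$ if and only if there are compatible pairs
$(\kappa,\gamma)$ from $A$ to $B$ and $(\kappa',\gamma')$ from $B$ to $A$
such that $\kappa$ and $\kappa'$ are inverse to each other.
\end{corollary}

\begin{proof}
A homotopy equivalence and its homotopy inverse induce such pairs.
Conversely, lift both pairs by Theorem \ref{Exist},
and apply Proposition \ref{Homotopic} to the two compositions.
\end{proof}

Note that no relation between $\gamma$ and $\gamma'$ is required.

\section{AI algebras associated with families of compact spaces}\label{SecFam}

In this section, we fix non-empty zero-dimensional compact metrizable
spaces $Z$ and $K$, and denote by $p:Z\times K\to Z$ the projection.

\begin{definition}
A {\em family} over $Z$ is a closed set $X\subset Z\times K$ with $p(X)=Z$.
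We denote by $G_Z$ the group of locally constant functions $Z\to\Q$,
with order unit $1$ and with positive cone consisting of $0$ and
the strictly positive functions.
\end{definition}

We give the set of families the Vietoris topology.
We are going to construct an algebra in $\cA$ whose $K_0$-group is $G_Z$
and whose trace simplex is $P(X)$.
Such an algebra exists by \cite{V},
but we need it to depend on $X$ in a Borel way.
The next lemma supplies the connecting maps.

\begin{lemma}\label{Quantile}
Let $V,W$ be finite sets, and let $M:W\times I\to P(V\times I)$ be continuous.
Suppose that every $M(y)$ has full support, and that
$M(w,t)(\{v\}\times I)$ is a rational number $k_{v,w}$ independent of $t$.
Then there is a unital $*$-homomorphism
$\eta:C(V\times I)\to C(W\times I,\cQ)$ such that
$$\tr\big(\eta(f)(y)\big)=\int f\,dM(y)$$
for all $f$ and $y$.
In particular, $f\mapsto\eta(f)(y)$ is injective for every $y$.
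\end{lemma}

\begin{proof}
Choose projections $e_{v,w}\in\cQ$ with $\tr(e_{v,w})=k_{v,w}$
and $\sum_ve_{v,w}=1$.
In each corner $e_{v,w}\cQ e_{v,w}$, choose a positive contraction $h_{v,w}$
whose distribution for the normalized trace is Lebesgue measure on $I$.
Set
$$q_{v,w}(t,s)=\min\big\{r\in I\ \big|\
M(w,t)(\{v\}\times[0,r])\geq s\,k_{v,w}\big\}.$$
The function $q_{v,w}(t,\cdot)$ is the quantile function of the normalized
restriction of $M(w,t)$ to $\{v\}\times I$,
so it carries Lebesgue measure to that measure.
It is non-decreasing.
By the assumption on supports, it is continuous and fixes $0$ and $1$.
Weak convergence of measures implies convergence of quantile functions
at the points of continuity of the limit,
and monotonicity makes this convergence uniform.
Hence $q_{v,w}$ is continuous on $I\times I$.
Now define
$$\eta(f)(w,t)=\sum_{v\in V}f\big(v,q_{v,w}(t,h_{v,w})\big),$$
where the functional calculus for $h_{v,w}$ is taken in $e_{v,w}\cQ e_{v,w}$.
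\end{proof}

Fix refining sequences $(Z_n)_{n\geq 1}$ and $(K_n)_{n\geq 1}$
of finite partitions of $Z$ and $K$ into non-empty clopen sets
which generate the topologies.
We identify each finite set $K_n$ with a subset of $I$,
and set $Y_n=Z_n\times I$.
Fix $m\in P(Z)$ which takes positive rational values on non-empty clopen sets;
one gets such a measure by dividing mass equally at each refinement.
Let $\lambda_n\in P(Y_n)$ be the product of the measure induced by $m$ on $Z_n$
and Lebesgue measure.

Take a family $X$, and set
$$X_n=\{(a,b)\in Z_n\times K_n\mid (a\times b)\cap X\neq\emptyset\}\subset Y_n.$$
Then $X$ is the inverse limit of the finite sets $X_n$.
We use the same letter $\pi_n$ for the natural maps from $P(X)$,
and from $P(X_k)$ with $k\geq n$, to $P(X_n)\subset P(Y_n)$.
Every component of $Y_n$ meets $X_n$.
Define a continuous map $\ell_n:Y_n\to P(X_n)$ as follows.
We set $\ell_n(y)=\delta_y$ for $y\in X_n$.
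On each component of $Y_n$, we interpolate linearly between consecutive points
of $X_n$, and extend constantly beyond the first and the last one.
For $\mu\in P(Y_n)$, write $L_n\mu=\int\ell_n\,d\mu$.
The map $L_n$ fixes $P(X_n)$ pointwise and preserves marginals on $Z_n$.

Define $M_n:Y_{n+1}\to P(Y_n)$ by
$$M_n(y)=(1-\e_n)\,\pi_n\ell_{n+1}(y)+\e_n\lambda_n.$$
For $y\in\{a'\}\times I$, the mass of $\{a\}\times I$ is
$1-\e_n+\e_nm(a)$ if $a'\subset a$, and is $\e_nm(a)$ otherwise.
Thus Lemma \ref{Quantile} gives $\eta_n:C(Y_n)\to C(Y_{n+1})\otimes\cQ$.
These masses do not depend on $X$,
so we use the same elements $e_{v,w}$ and $h_{v,w}$ for all $X$.

\begin{definition}
For a family $X$, we define $A(X)$ to be the limit of the algebras
$A_n=C(Y_n)\otimes\cQ^{\otimes n}$ under the maps
$\varphi_n=\eta_n\otimes\id:A_n\to A_{n+1}$.
\end{definition}

\begin{proposition}\label{Invariant}
For a family $X$ over $Z$, we have $A(X)\in\cA$.
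There are an identification $K_0(A(X))=G_Z$ of ordered groups with units
and an affine homeomorphism $P(X)\ni\xi\mapsto\tau_\xi\in T(A(X))$ such that
\begin{equation}\label{Pairing}
(\tau_\xi)_*(f)=\int_X f\circ p\,d\xi\qquad (f\in G_Z).
\end{equation}
\end{proposition}

\begin{proof}
Each $A_n$ is a unital AI algebra, and hence so is $A(X)$.
The last tensor factor $\cQ$ splits off from the whole system,
so $A(X)\cong A(X)\otimes\cQ$.
By Lemma \ref{Quantile}, the image under $\varphi_n$ of a non-zero element
vanishes at no point of $Y_{n+1}$. Hence $A(X)$ is simple.

The trace identifies $K_0(A_n)$ with $\Q^{Z_n}$,
regarded as a group of functions on $Z$ with the pointwise order.
Writing $m(g)=\int g\,dm$, we have $K_0(\varphi_n)g=(1-\e_n)g+\e_nm(g)$.
The maps
$$\iota_n:\Q^{Z_n}\to G_Z,\qquad \iota_n(g)=c_ng+(1-c_n)m(g)$$
satisfy $\iota_{n+1}\circ K_0(\varphi_n)=\iota_n$ and $\iota_n(1)=1$.
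Each $\iota_n$ is a bijection of $\Q^{Z_n}$ onto itself,
with inverse $f\mapsto c_n^{-1}(f-(1-c_n)m(f))$.
If $g\geq 0$ is non-zero, then $\iota_n(g)$ is strictly positive.
If $f$ is strictly positive, then $\iota_n^{-1}(f)\geq 0$ for large $n$.
This identifies $K_0(A(X))$ with $G_Z$.

A tracial state of $A(X)$ is the same as a sequence $\mu_n\in P(Y_n)$ with
$$\mu_n=(1-\e_n)\pi_nL_{n+1}\mu_{n+1}+\e_n\lambda_n.$$
By setting $\nu_n=L_n\mu_n$, such sequences correspond bijectively
to the sequences $\nu_n\in P(X_n)$ with
\begin{equation}\label{Rec}
\nu_n=(1-\e_n)\pi_n\nu_{n+1}+\e_nL_n\lambda_n.
\end{equation}
Define a positive measure on $X_n$ by
$$\sigma_n=\sum_{j\geq n}\frac{c_n}{c_j}\,\e_j\,\pi_nL_j\lambda_j.$$
Since $\e_j/c_j=1/c_j-1/c_{j+1}$, its marginal on $Z_n$ is $(1-c_n)m$.
The sequence $(\sigma_n)$ satisfies the equation (\ref{Rec}).
Hence every $\xi\in P(X)$ gives a solution
\begin{equation}\label{Sol}
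\nu_n=c_n\pi_n\xi+\sigma_n
\end{equation}
consisting of probability measures.
Conversely, let $(\nu_n)$ be such a solution.
Iterating (\ref{Rec}), we get $\nu_n-\sigma_n=c_n\lim_k\pi_n\nu_k$.
Thus $\xi_n=c_n^{-1}(\nu_n-\sigma_n)$ belongs to $P(X_n)$,
and $\pi_n\xi_{n+1}=\xi_n$.
So $(\nu_n)$ has the form (\ref{Sol}) for a unique $\xi\in P(X)$.
We obtain a continuous affine bijection $\xi\mapsto\tau_\xi$,
which is a homeomorphism by compactness.
Finally, $\mu_n$ and $\nu_n$ have the same marginal on $Z_n$.
Hence for $g\in\Q^{Z_n}$ we get
$$(\tau_\xi)_*(\iota_n(g))=c_n\int g\circ p\,d\xi+(1-c_n)m(g)
=\int\iota_n(g)\circ p\,d\xi,$$
which is (\ref{Pairing}).
\end{proof}

\begin{definition}
Let $X,X'$ be families over $Z$, and let $h$ be a homeomorphism of $Z$.
A {\em kernel} from $X$ to $X'$ over $h$ is a continuous map $F:X\to P(X')$
such that $F(z,w)$ is supported on $\{h(z)\}\times K$ for all $(z,w)\in X$.
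\end{definition}

\begin{proposition}\label{Kernel}
We have $A(X)\simeq A(X')$ if and only if, for some homeomorphism $h$ of $Z$,
there are a kernel from $X$ to $X'$ over $h$
and a kernel from $X'$ to $X$ over $h^{-1}$.
\end{proposition}

\begin{proof}
A state on $G_Z$ is contractive for the supremum norm,
so the state space of $G_Z$ is $P(Z)$.
A unit preserving order automorphism of $G_Z$ permutes the extreme points
of $P(Z)$ continuously.
Hence these automorphisms are exactly the maps $\kappa_h(f)=f\circ h$
for homeomorphisms $h$ of $Z$.
Continuous affine maps $\gamma:P(X)\to P(X')$ correspond to continuous maps
$F:X\to P(X')$ by $\gamma(\xi)=\int F\,d\xi$.
By (\ref{Pairing}), $(\kappa_h,\gamma)$ is a compatible pair from $A(X')$
to $A(X)$ if and only if $F$ is a kernel over $h$.
Now apply Corollary \ref{Criterion}.
\end{proof}

We parametrize separable $C^*$-algebras in one of the equivalent ways
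given in \cite{FTT}.
Let $\cU$ be the free $*$-algebra over $\Q(i)$ on countably many generators.
The set $\Xi$ of $C^*$-seminorms on $\cU$ is a Polish space
under pointwise convergence,
and each point of $\Xi$ stands for the corresponding completion.
The relation $\simeq$ is analytic in $\Xi\times\Xi$.
Indeed, a $*$-homomorphism into $B$ or into $C(I,B)$ is coded by assigning
to each generator a fast Cauchy sequence in $\cU$ or in $\cU[t]$.
The statement that four such codes describe $\varphi$, $\psi$ and
the two homotopies is a Borel condition on the codes and the two seminorms.

\begin{lemma}\label{Borel}
The assignment $X\mapsto A(X)$ is given by a continuous map
from the space of families to $\Xi$.
\end{lemma}

\begin{proof}
The algebras $A_n$ do not depend on $X$.
Fix a countable dense subset of each of them,
and use the images of all these elements as generators of $A(X)$.
The connecting maps are injective.
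Hence the norm of a given $*$-polynomial in the generators is computed
in some $A_n$, and depends only on $X_1,\ldots,X_n$.
These finite sets are locally constant functions of $X$.
\end{proof}

\section{Families associated with analytic equivalence relations}\label{SecMain}

Every analytic equivalence relation reduces to one on $2^\N=\{0,1\}^\N$.
So fix an analytic equivalence relation $E$ on $2^\N$,
and a closed set $D\subset 2^\N\times 2^\N\times\N^\N$ which projects onto $E$.
We write $x|n$ for the first $n$ terms of a sequence $x$,
and compare sequences of integers termwise.

\begin{definition}
Let $t\in\N^n$. We say that $u,v\in 2^n$ are {\em $t$-adjacent}
if there is $(x,y,\alpha)\in D$ with $\{x|n,y|n\}=\{u,v\}$ and $\alpha|n\leq t$.
We denote by $d_t(u,v)\in\N\cup\{\infty\}$ the distance
in the resulting graph on $2^n$.
\end{definition}

\begin{lemma}[Cf. \cite{LR}]\label{Metric}
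Let $x,y\in 2^\N$.
\benu
\item If $x\mathrel{E}y$, then there is $\beta\in\N^\N$ such that
$d_t(x|n,y|n)\leq 1$ for all $n$ and all $t\in\N^n$ with $t\geq\beta|n$.
\item If there are $\beta\in\N^\N$ and $N\in\N$ such that
$d_{\beta|n}(x|n,y|n)\leq N$ for all $n$, then $x\mathrel{E}y$.
\eenu
\end{lemma}

\begin{proof}
For (i), take $\beta$ with $(x,y,\beta)\in D$.
For (ii), choose for each $n$ a chain $x|n=u_0^n,u_1^n,\ldots,u_N^n=y|n$
in which consecutive terms are equal or $\beta|n$-adjacent,
together with triples in $D$ witnessing the adjacencies.
After passing to a subsequence, we may assume that the $l$-th step is
always an equality, or always an adjacency witnessed in the same order.
We may also assume that $u_l^n$ converges termwise to some $x_l\in 2^\N$.
The third component of a witness is bounded by $\beta$ in its first $n$ terms,
so along a further subsequence the witnesses converge too.
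Since $D$ is closed, we get $x_l\mathrel{E}x_{l+1}$ for $l<N$.
As $x_0=x$ and $x_N=y$, this proves (ii).
\end{proof}

Let $\oN=\N\cup\{\infty\}$ be the one-point compactification of $\N$.
From now on we take
$$K=\oN^{\,\N}\times\oN^{\,\N},$$
and write its points as $(s,r)$.

\begin{definition}
For $x\in 2^\N$, we define subsets of $K$ by
\begin{align*}
R^x_*&=\{(s,r)\mid r_0=\infty\},\\
R^x_n&=\{(s,r)\mid s_n=\infty,\ r_{n+1}=r_n\},\\
R^x_{u,t,N}&=\big\{(s,r)\ \big|\ s|n=t,\ \mbox{and either }
r_n=0\mbox{ or }r_n+d_t(u,x|n)\leq N\big\},
\end{align*}
where $n,N\in\N$, $u\in 2^n$ and $t\in\N^n$.
We denote by $\cI$ the countable set of all the indices $*$, $n$ and $(u,t,N)$.
\end{definition}

Each $R_i^x$ is non-empty and closed.
It is defined by a condition on finitely many coordinates,
so it has no isolated points.
It depends on only finitely many terms of $x$.
The next lemma is the main step of the paper.

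\begin{lemma}\label{Coding}
For $x,y\in 2^\N$, the following are equivalent.
\benu
\item $x\mathrel{E}y$.
\item There is a continuous map $f:K\to K$ with $f(R_i^x)\subset R_i^y$
for all $i\in\cI$.
\item There is a continuous map $F:K\to P(K)$ with $F(w)(R_i^y)=1$
for all $i\in\cI$ and $w\in R_i^x$.
\eenu
\end{lemma}

\begin{proof}
Assume (i), and take $\beta$ as in Lemma \ref{Metric} (i).
Define $f(s,r)=(s,r')$ by
$$r'_n=\begin{cases}
\max\{r_n-1,0\}&\mbox{if }s|n\geq\beta|n,\\
0&\mbox{otherwise,}
\end{cases}$$
where $\infty-1=\infty$.
The condition $s|n\geq\beta|n$ defines a clopen set, so $f$ is continuous.
This condition is empty for $n=0$, so $f(R^x_*)\subset R^y_*$.
If $s_n=\infty$, then the conditions for $n$ and $n+1$ are equivalent,
so $f(R^x_n)\subset R^y_n$.
Finally, take $(s,r)\in R^x_{u,t,N}$ with $t\in\N^n$, and suppose $r'_n\neq 0$.
Then $t\geq\beta|n$, $r_n\neq 0$ and $r'_n=r_n-1$. Hence
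$$r'_n+d_t(u,y|n)\leq r_n-1+d_t(u,x|n)+1\leq N.$$
Thus $f(R^x_{u,t,N})\subset R^y_{u,t,N}$, and we have (ii).
Setting $F(w)=\delta_{f(w)}$, we see that (ii) implies (iii).

Assume (iii). The set $U_n=\{(s,r)\mid r_n\neq 0\}$ is clopen,
so $w\mapsto F(w)(U_n)$ is continuous.
For $t\in\N^n$ and $N\in\oN$, put
$$w(t,N)=\big((t_0,\ldots,t_{n-1},\infty,\infty,\ldots),(N,N,\ldots)\big)\in K.$$
Since $w(\emptyset,\infty)\in R^x_*$ and $R^y_*\subset U_0$,
we have $F(w(\emptyset,\infty))(U_0)=1$.
By continuity, there is a finite $N$ with $F(w(\emptyset,N))(U_0)>0$.
We fix this $N$, and construct $\beta\in\N^\N$ inductively so that
\begin{equation}\label{Positive}
F\big(w(\beta|n,N)\big)(U_n)>0
\end{equation}
for all $n$.
Suppose that $t=\beta|n$ has been chosen.
Since $w(t,N)\in R^x_n$, the measure $F(w(t,N))$ is supported on $R^y_n$,
where $r_{n+1}=r_n$.
Hence $F(w(t,N))(U_{n+1})>0$.
The points $w((t_0,\ldots,t_{n-1},k),N)$ converge to $w(t,N)$ as $k\to\infty$.
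So any large enough $k$ can be taken as $\beta_n$.

For every $n$, the point $w(\beta|n,N)$ lies in $R^x_{x|n,\beta|n,N}$,
because $d_{\beta|n}(x|n,x|n)=0$.
By (\ref{Positive}), the set $R^y_{x|n,\beta|n,N}$ therefore meets $U_n$.
This implies $d_{\beta|n}(x|n,y|n)\leq N$,
and Lemma \ref{Metric} (ii) gives $x\mathrel{E}y$.
\end{proof}

To turn the sets $R^x_i$ into a family,
we need a base space on which the homeomorphism $h$
in Proposition \ref{Kernel} cannot permute the indices.
For $k\geq 1$, let $W_k$ be the space obtained from a Cantor set $C_k$
and the ordinal interval $[0,\omega^k]$
by identifying $\omega^k$ with a point $z_k\in C_k$.
From now on we take $Z$ to be the one-point compactification
$\{z_\infty\}\cup\bigsqcup_{k\geq 1}W_k$.
This is a zero-dimensional compact metrizable space, and $z_k\to z_\infty$.

\begin{lemma}\label{Rigid}
Every homeomorphism of $Z$ fixes $z_\infty$ and all the points $z_k$.
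\end{lemma}

\begin{proof}
The perfect kernel of $Z$ is $C=\{z_\infty\}\cup\bigcup_kC_k$,
and $Z\setminus C$ is the disjoint union of the intervals $[0,\omega^k)$.
For $j\in\N$, let $S_j$ be the set of points of $Z\setminus C$
of Cantor-Bendixson rank $j$.
The interval $[0,\omega^k)$ meets $S_j$ exactly when $k>j$,
and in that case the intersection accumulates at $\omega^k$. Hence
$$\overline{S_j}\cap C=\{z_k\mid k>j\}\cup\{z_\infty\}.$$
Every homeomorphism preserves each of these sets, and the lemma follows.
\end{proof}

Fix a sequence $(i(k))_{k\geq 1}$ in which every element of $\cI$
appears infinitely often.

\begin{definition}
For $x\in 2^\N$, we define a family over $Z$ by
$$X^x=\big(\{z_\infty\}\times K\big)\cup
\bigcup_{k\geq 1}\big(W_k\times R^x_{i(k)}\big).$$
\end{definition}

The set $X^x$ is closed because it contains the whole fibre over $z_\infty$.
Its fibres are non-empty and have no isolated points,
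so $X^x$ is homeomorphic to $2^\N$.
For an open set $O\subset Z\times K$, the set of $x$ with $X^x\cap O\neq\emptyset$
is a countable union of clopen sets.
Hence the map $x\mapsto X^x$ is Borel.

\begin{theorem}\label{Main}
Homotopy equivalence of separable $C^*$-algebras is a complete analytic
equivalence relation, and it remains complete on unital simple AI algebras.
More precisely, for every analytic equivalence relation $E$ on $2^\N$,
there is a Borel map $x\mapsto A^x$ from $2^\N$ to $\Xi$ satisfying
\benu
\item $A^x$ is a unital simple AI algebra with
$K_0(A^x)\cong G_Z$ and $T(A^x)\cong P(2^\N)$,
\item $x\mathrel{E}y$ if and only if $A^x\simeq A^y$.
\eenu
\end{theorem}

\begin{proof}
We saw in Section \ref{SecFam} that $\simeq$ is analytic.
Set $A^x=A(X^x)$.
This map is Borel by Lemma \ref{Borel},
and (i) follows from Proposition \ref{Invariant}.

Suppose that $x\mathrel{E}y$, and take $f$ as in Lemma \ref{Coding} (ii).
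Then $(z,w)\mapsto\delta_{(z,f(w))}$ is a kernel from $X^x$ to $X^y$
over $\id_Z$.
Since $E$ is symmetric, there is also such a kernel from $X^y$ to $X^x$.
Proposition \ref{Kernel} gives $A^x\simeq A^y$.

Conversely, suppose that $A^x\simeq A^y$.
By Proposition \ref{Kernel}, there is a kernel $\widetilde F$
from $X^x$ to $X^y$ over some homeomorphism of $Z$.
For $w\in K$, let $F(w)\in P(K)$ be the marginal of $\widetilde F(z_\infty,w)$
on $K$. The map $F$ is continuous.
Take $i\in\cI$ and $w\in R^x_i$.
For each $k$ with $i(k)=i$, we have $(z_k,w)\in X^x$,
and $\widetilde F(z_k,w)$ is supported on $\{z_k\}\times R^y_i$
by Lemma \ref{Rigid}.
There are infinitely many such $k$, and $Z\times R^y_i$ is closed.
Passing to the limit, we get $F(w)(R^y_i)=1$.
Hence $x\mathrel{E}y$ by Lemma \ref{Coding}.
\end{proof}

\section{Examples}\label{SecEx}

\subsection{Eventual equality}

Let $E_1$ be the relation of eventual equality of sequences in $2^\N$.
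Kechris and Louveau proved that $E_1$ does not reduce to the orbit equivalence
relation of any Borel action of a Polish group \cite{KL}.
Isomorphism of separable $C^*$-algebras is analytic
and does reduce to such a relation \cite{EFPRTT}.
Applying Theorem \ref{Main} to these two relations, we obtain the following.

\begin{corollary}\label{NoOrbit}
Homotopy equivalence of unital simple AI algebras reduces neither
to an orbit equivalence relation of a Polish group action
nor to isomorphism of separable $C^*$-algebras.
On the other hand, isomorphism of separable $C^*$-algebras reduces to it.
\end{corollary}

\subsection{A homotopy type which is not Borel}

Take an analytic set $S\subset 2^\N$ which is not Borel,
and let $E$ be the relation whose classes are $S$
and the singletons outside $S$.
For $x\in S$, the inverse image of the homotopy type of $A^x$ under
the map in Theorem \ref{Main} is $S$. This shows the following.

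\begin{corollary}
There is a unital simple AI algebra $A$ such that
$\{B\in\Xi\mid B\simeq A\}$ is not a Borel set.
\end{corollary}

In contrast, every isomorphism class is Borel by \cite{EFPRTT},
since orbits of Polish group actions are Borel.

\subsection{Shape equivalence}

Let $X,X'$ be families over the same space $Z$.
The inductive systems defining $A(X)$ and $A(X')$ consist of the same algebras.
Their connecting maps differ only in the functions $q_{v,w}$
of Lemma \ref{Quantile}.
Interpolating linearly between these functions,
we see that corresponding connecting maps are homotopic.
Hence $A(X)$ and $A(X')$ are shape equivalent (see \cite[Section 4]{B}).
Thus the whole complexity in Theorem \ref{Main} occurs inside a single shape.

\subsection{AF algebras}

Let $A\in\cA$, and let $B$ be the unital simple AF algebra with the same
ordered $K_0$-group and order unit.
Then $B\in\cA$, and $T(B)$ is the state space of $K_0(A)$.
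By Corollary \ref{Criterion}, we have $A\simeq B$ if and only if
the map $\tau\mapsto\tau_*$ from $T(A)$ to this state space
has a continuous affine section.

For an example where there is no section,
apply Section \ref{SecFam} to $Z=\oN$, $K=\{0,1\}$ and
$$X=\{(2n,0),(2n+1,1)\mid n\in\N\}\cup\{(\infty,0),(\infty,1)\}.$$
A section would have to send $\delta_{2n}$ to $\delta_{(2n,0)}$
and $\delta_{2n+1}$ to $\delta_{(2n+1,1)}$,
so it could not be continuous at $\delta_\infty$.
This is the simplest instance of the obstruction used
in the proof of Theorem \ref{Main}.

\begin{thebibliography}{EFPRTT}

\bibitem[B]{B}
B. Blackadar, {\em Shape theory for $C^*$-algebras},
Math. Scand. {\bf 56} (1985), 249--275.

\bibitem[BT]{BT}
N. P. Brown and A. S. Toms, {\em Three applications of the Cuntz semigroup},
Int. Math. Res. Not. (2007), Art. ID rnm068.

\bibitem[CG]{CG}
R. Camerlo and S. Gao,
{\em The completeness of the isomorphism relation for countable Boolean algebras},
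Trans. Amer. Math. Soc. {\bf 353} (2001), 491--518.

\bibitem[CGSTW]{CGSTW}
J. R. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White,
{\em Classifying $*$-homomorphisms I: unital simple nuclear $C^*$-algebras},
arXiv:2307.06480.

\bibitem[El1]{El1}
G. A. Elliott, {\em On the classification of inductive limits of sequences of
semisimple finite-dimensional algebras}, J. Algebra {\bf 38} (1976), 29--44.

\bibitem[El2]{El2}
G. A. Elliott, {\em A classification of certain simple $C^*$-algebras},
Quantum and non-commutative analysis (Kyoto, 1992), Kluwer, 1993, 373--385.

\bibitem[EFPRTT]{EFPRTT}
G. A. Elliott, I. Farah, V. I. Paulsen, C. Rosendal, A. S. Toms and A. T\"ornquist,
{\em The isomorphism relation for separable $C^*$-algebras},
Math. Res. Lett. {\bf 20} (2013), 1071--1080.

\bibitem[FTT]{FTT}
I. Farah, A. S. Toms and A. T\"ornquist, {\em Turbulence, orbit equivalence,
and the classification of nuclear $C^*$-algebras},
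J. Reine Angew. Math. {\bf 688} (2014), 101--146.

\bibitem[FLR]{FLR}
V. Ferenczi, A. Louveau and C. Rosendal,
{\em The complexity of classifying separable Banach spaces up to isomorphism},
J. Lond. Math. Soc. (2) {\bf 79} (2009), 323--345.

\bibitem[G]{G}
K. R. Goodearl, {\em Notes on a class of simple $C^*$-algebras with real rank zero},
Publ. Mat. {\bf 36} (1992), 637--654.

\bibitem[KL]{KL}
A. S. Kechris and A. Louveau,
{\em The classification of hypersmooth Borel equivalence relations},
J. Amer. Math. Soc. {\bf 10} (1997), 215--242.

\bibitem[Lin]{Lin}
H. Lin, {\em Asymptotic unitary equivalence and classification of simple
amenable $C^*$-algebras}, Invent. Math. {\bf 183} (2011), 385--450.

\bibitem[Lo]{Lo}
T. A. Loring, {\em Lifting solutions to perturbing problems in $C^*$-algebras},
Fields Institute Monographs 8, Amer. Math. Soc., 1997.

\bibitem[LR]{LR}
A. Louveau and C. Rosendal, {\em Complete analytic equivalence relations},
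Trans. Amer. Math. Soc. {\bf 357} (2005), 4839--4866.

\bibitem[PST]{PST}
J. Pi, M. Szachniewicz and M. Tartarotti,
{\em A game-theoretic unital classification theorem for $C^*$-algebras},
arXiv:2601.01735.

\bibitem[Rob]{Rob}
L. Robert, {\em Classification of inductive limits of $1$-dimensional
NCCW complexes}, Adv. Math. {\bf 231} (2012), 2802--2836.

\bibitem[R{\o}]{Ro}
M. R{\o}rdam, {\em The stable and the real rank of $\mathcal Z$-absorbing
$C^*$-algebras}, Internat. J. Math. {\bf 15} (2004), 1065--1084.

\bibitem[S]{S}
M. Sabok, {\em Completeness of the isomorphism problem for separable
$C^*$-algebras}, Invent. Math. {\bf 204} (2016), 833--868.

\bibitem[T]{T}
K. Thomsen, {\em Inductive limits of interval algebras: the tracial state space},
Amer. J. Math. {\bf 116} (1994), 605--620.

\bibitem[V]{V}
J. Villadsen, {\em The range of the Elliott invariant},
J. Reine Angew. Math. {\bf 462} (1995), 31--55.

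\end{thebibliography}

\end{document}
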